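# Robust verification of every pure state with one qubit of memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the verification of an arbitrary $n$-qubit pure state by a device that receives the qubits one at a time. We prove that one qubit of memory, with one controlled-$Z$ gate per incoming qubit, realizes for every target a test that accepts a state of fidelity $F$ with probability exactly $(1+F)/2$. Fidelity estimation and robust verification against an adversarial source therefore need no more copies than with unrestricted measurements, up to an absolute constant. For some targets, no test of this form exists without the memory qubit. A verifier who can only measure single qubits obtains constant robustness, at a cost independent of $n$, if the source sends $4n$ qubits in place of $n$. The method extends to unitary gates, subspaces and general observables. In particular, one qubit of memory attains the sample bound of global Clifford shadows for any given list of observables.

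## 1. Introduction

This paper asks how much quantum hardware is needed to verify an arbitrary pure state $\psi$. A source delivers $N+1$ systems, which may be entangled with each other. The verifier tests $N$ of them and wants to conclude that the last one is close to $\psi$. The procedure is robust if it also accepts an honest source whose infidelity is a constant fraction of the certified infidelity.

The statistical side of this problem is well understood when the test is *homogeneous*, that is, when its pass operator is $\psi+\lambda(I-\psi)$. The problem then becomes the randomized test for sampling without replacement analyzed by Li, Zhu and Hayashi [1], who built on [2] and applied it to graph states in [3]. The number of tests depends only on $\lambda$ and the required precision. However, simple realizations of such tests have been confined to special targets, such as stabilizer states and bipartite states [2, 4].

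For general targets the known guarantees are weaker. Direct fidelity estimation [5] and its recent refinement [6] have worst-case bounds exponential in $n$. Huang, Preskill and Soleimanifar [7] certified almost all states with single-qubit measurements. Coladangelo, Li, Slote and Wu [8] and Coladangelo, Li and Slote [9] obtained constant robustness, again for almost all states. Protocols for all states were given by Li and Zhu [10] and by Gupta, He and O'Donnell [11]. The stronger guarantee, that of [11], uses $O(n/\epsilon)$ copies and tolerates infidelity $O(\epsilon/n)$. Classical shadows estimate any fidelity at a cost independent of $n$, but they use random unitaries on all $n$ qubits [12], or on overlapping blocks of $O(\log n)$ qubits [13]. Applied in one pass, the latter use $O(\log n)$ qubits of memory.

We show that a single qubit of memory gives an exactly homogeneous test with $\lambda=1/2$ for every pure state. Thus the whole analysis of [1] applies to every target.

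The test works as follows. We choose an adaptive product basis in which all amplitudes of the target have the same modulus. The memory qubit selects, in superposition, one of two random relabelings of the outcomes. After all qubits have been measured, the memory holds a coherent pair of randomly chosen amplitudes of the unknown state. We compare this pair with the corresponding pair for the target.

The flat basis is taken from [11]. The comparison is a Hadamard test. The closest use of such a test known to us is that of Park et al. [14], who estimate the fidelity of phase states with one ancilla and a fan-out gate, at a cost that grows for targets with uneven amplitudes. Our contribution is to run the test across two different branches of an adaptive basis, which removes all dependence on the target.

Robust certification of all states by single-qubit measurements alone was posed as a problem in [8, 11]. We do not treat it in that literal form, since we need either the memory qubit or extra qubits from the source. We assume ideal gates. As in [11], the classical computation is efficient only when the target has a tractable description.

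Section 2 sets up the problem. Section 3 states the results on pure states and gates, and Section 4 those on general observables. Section 5 constructs the measurement on which they all rest. Section 6 proves the theorems, and Section 7 concludes. The statistical bound and two lower bounds are proved in Appendices A and B.

## 2. Problem setting

### 2.1. Formulation

Let $\mathcal H=\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_n}$ and $D=\dim\mathcal H$. We write $\psi=|\psi\rangle\langle\psi|$. A test is a two-outcome measurement, described by its pass operator $\Omega$. It *verifies a projector $\Pi$ with gap $\nu$* if
$$\Pi\le\Omega\le\Pi+(1-\nu)(I-\Pi).$$

A *one-pass device with memory dimension $k$* holds a $k$-level quantum system and unlimited classical data. It takes the qudits one at a time. To each qudit and the memory it applies an instrument, chosen according to the earlier outcomes, after which that qudit is gone. Finally it measures the memory. Thus $k=1$ means adaptive single-qudit measurements, and $k=2$ means one qubit of memory. Our constructions work for any prescribed order of the qudits. Our lower bounds let the device choose the order adaptively.

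In the adversarial scenario the source sends $N+1$ systems in an arbitrary joint state. The verifier tests a uniformly random set of $N$ systems and accepts if at most $l$ tests fail. Let $\sigma$ be the state of the remaining system conditioned on acceptance. The *upper confidence limit* $\bar\epsilon(l,N,\delta)$ is the maximum of $1-\operatorname{tr}\Pi\sigma$ over all sources accepted with probability at least $\delta$. For a homogeneous test this is the quantity $\bar\epsilon_\lambda(l,N,\delta)$ of [1].

We call the procedure *$(s,\epsilon,\delta)$-robust* if two conditions hold. First, $\bar\epsilon(l,N,\delta)\le\epsilon$. Second, independent systems $\rho_i$ with $1-\operatorname{tr}\Pi\rho_i\le s$ are accepted with probability at least $1-\delta$.

### 2.2. Frequently used notations

Let $\mathcal X=\mathbb Z_{d_1}\times\cdots\times\mathbb Z_{d_n}$. A *tree basis* is an orthonormal basis of the form
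$$|b_x\rangle=\bigotimes_{t=1}^n|b_t(x_1,\dots,x_t)\rangle,\qquad x\in\mathcal X,$$
where, for each prefix $(x_1,\dots,x_{t-1})$, the vectors $|b_t(x_1,\dots,x_{t-1},a)\rangle$ with $a\in\mathbb Z_{d_t}$ form an orthonormal basis of qudit $t$. Given a tree basis, we put
$$O(x,x')=\langle b_x|O|b_{x'}\rangle,\qquad \operatorname{diag}(O)=\sum_xO(x,x)|b_x\rangle\langle b_x|.$$
The basis *flattens* a state $\tau$ if $\operatorname{diag}(\tau)=I/D$.

We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\boldsymbol\sigma=(X,Y,Z)$ for the Pauli matrices. The letters $c$ and $C$ denote positive absolute constants.

### 2.3. Properties of the upper confidence limit

We use the following non-asymptotic bounds. Item (a) is a bound of the kind obtained in [1, 3]. Appendix A gives one short proof of both items.

**Proposition 2.1.** *Let $0<\epsilon,\delta<1$.*

*(a) Let $\Omega=(I+\Pi)/2$, $0\le s<\epsilon$ and $\Delta=\epsilon-s$. The procedure is $(s,\epsilon,\delta)$-robust when*
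$$N\ge64\,\epsilon\,\Delta^{-2}\ln(\mathrm e/\delta),\qquad l=\lfloor(s+\Delta/4)N/2\rfloor.$$

*(b) Let $\Omega$ verify $\Pi$ with gap $1/4$, and turn each failure into a pass with probability $1/2$. The procedure is $(\epsilon/50,\epsilon,\delta)$-robust when*
$$N\ge300\,\epsilon^{-1}\ln(\mathrm e/\delta),\qquad l=\lfloor\epsilon N/50\rfloor.$$

## 3. Verification of pure states

### 3.1. Homogeneous test

**Theorem 3.1.** *Let $\psi$ be any pure state on $\mathcal H$, let $k\ge2$, and let $1/k\le\lambda<1$. A one-pass device with memory dimension $k$ realizes the test*
$$\Omega=\psi+\lambda(I-\psi).$$
*It applies to each qudit one unitary controlled by the memory and one projective measurement, and it uses no other ancilla. For qubits and $k=2$, the only entangling gates are $n$ controlled-$Z$ gates.*

With $k=2$, a state of fidelity $F$ passes with probability $(1+F)/2$. By Hoeffding's inequality, $O(\epsilon^{-2}\ln\delta^{-1})$ copies estimate $F$ within $\epsilon$ with confidence $1-\delta$. With $q$ qubits of memory, the ideal measurement $\{\psi,I-\psi\}$ is realized with error $2^{-q}$, whatever $n$ is.

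The memory cannot be removed from Theorem 3.1. The following statement is proved in Appendix B.

**Proposition 3.2.** *For all large $n$ there is an $n$-qubit pure state $\psi$ such that $I-\psi$ is not a nonnegative combination of product states. For this target, no homogeneous test with $\lambda<1$ can be realized by a device with $k=1$, or by any protocol of local operations and classical communication among the qubits.*

### 3.2. Minimum number of required tests

**Corollary 3.3.** *For every pure state, one qubit of memory gives $(s,\epsilon,\delta)$-robust verification in the adversarial scenario with*
$$N=\Big\lceil\frac{64\,\epsilon}{(\epsilon-s)^2}\ln\frac{\mathrm e}{\delta}\Big\rceil$$
*tests. For $\epsilon\le1/2$ and $\delta\le1/4$, this is optimal up to an absolute constant, even among collective measurements on all $N$ systems.*

*Proof.* The upper bound combines Theorem 3.1 with Proposition 2.1(a).

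For the lower bound, let $\phi\perp\psi$ and consider independent copies of $(1-p)\psi+p\phi$. They are accepted with probability at least $1-\delta$ when $p=s$, and with probability less than $\delta$ when $p>\epsilon$. Letting $p\downarrow\epsilon$ in the data processing inequality gives
$$N\,\mathrm{KL}(s\|\epsilon)\ge(1-2\delta)\ln\frac{1-\delta}{\delta}.$$
The claim follows from $\mathrm{KL}(s\|\epsilon)\le(\epsilon-s)^2/(\epsilon(1-\epsilon))$. ∎

The sharp asymptotics of [1] also carry over. For a fixed number of allowed failures, [1, Lemma 5.4] gives $N\sim(\lambda\ln\lambda^{-1})^{-1}\epsilon^{-1}\ln\delta^{-1}$ as $\epsilon,\delta\to0$. One qubit of memory achieves the coefficient $2/\ln2\approx2.89$. One qutrit allows $\lambda=1/\mathrm e$ and achieves the coefficient $\mathrm e\approx2.72$, the best possible for a homogeneous test.

### 3.3. Verification with single-qubit measurements

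In blind quantum computation the client can only measure single qubits. In that case the untrusted source can supply the memory and the gates.

**Theorem 3.4.** *There is a Clifford circuit, depending only on $n$, which maps each $n$-qubit state $|\psi\rangle$, together with $3n$ ancillas, to a state $|\Psi\rangle$ with the following properties.*

*(a) Adaptive single-qubit measurements verify $\Psi$ with gap $1/4$.*

*(b) Take any $4n$-qubit state of fidelity $F$ with $\Psi$. Measuring $n$ qubits in the $Z$ basis and discarding $2n$ others leaves, up to a known Pauli correction, a state of average fidelity at least $F$ with $\psi$.*

By Proposition 2.1(b), such a client can obtain any pure state from an adversarial server with $O(\epsilon^{-1}\ln\delta^{-1})$ tests. The client tolerates infidelity $\epsilon/50$ in the $4n$-qubit states. Neither bound depends on $n$ or $\psi$.

### 3.4. Verification of unitary gates

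Let $|\Phi\rangle$ be maximally entangled on $\mathcal H\otimes\mathcal H$, and let $|\Phi_U\rangle=(I\otimes U)|\Phi\rangle$. The entanglement fidelity of a channel $\mathcal N$ with a unitary $U$ is $F=\langle\Phi_U|(\mathrm{id}\otimes\mathcal N)(\Phi)|\Phi_U\rangle$.

**Corollary 3.5.** *For every unitary $U$ on $\mathcal H$ there is a test that uses $\mathcal N$ once and passes with probability $(1+F)/2$. It is run by a device with one qubit of memory, which emits the input qudits and receives the output qudits one at a time.*

The proof follows that of Theorem 3.1 in Section 6.

## 4. General observables

### 4.1. A single observable

**Theorem 4.1.** *For every Hermitian $O$ on $\mathcal H$ and every $k\ge2$, a one-pass device with memory dimension $k$ outputs a real number $\hat o$ such that, for every state $\rho$,*
$$\mathbb E\,\hat o=\operatorname{tr}\rho O,\qquad\mathbb E\,\hat o^2=\frac{k-2}{k-1}\operatorname{tr}\rho O^2+\frac{\operatorname{tr}O^2}{k-1}.$$

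For $k=2$ the second moment is exactly $\operatorname{tr}O^2$. In comparison, the variance bound of [12] for random Clifford circuits on all $n$ qubits is $3\operatorname{tr}O^2$.

### 4.2. Subspaces

**Theorem 4.2.** *For every projector $\Pi$ of rank $r\geq 1$ and every $k\ge4$, a one-pass device with memory dimension $k$ realizes a test with*
$$\Pi\le\Omega\le\Pi+\Big(\frac{2r}k+r\,\mathrm e^{-(k-1)/(18r)}\Big)(I-\Pi).$$

Hence $\log_2r+\log_2\ln(2r)+O(1)$ qubits of memory give gap $1/4$. By Proposition 2.1(b), they verify any $r$-dimensional code space robustly in the adversarial scenario.

The next proposition, proved in Appendix B, shows that this number of memory qubits is optimal within a factor $2+o(1)$ in the worst case. It also shows that the Hilbert–Schmidt norm in Theorem 4.1 cannot be avoided.

**Proposition 4.3.** *For all $n,k\ge1$ there is a traceless $n$-qubit observable $O$ with $O^2=I$ such that the following hold for devices with memory dimension $k$.*

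*(a) Every unbiased estimator of $\operatorname{tr}\rho O$ has $\mathbb E\,\hat o^2\ge c\operatorname{tr}O^2/(nk)^2$ on the maximally mixed state.*

*(b) If the projector $(I+O)/2$ is verified with gap $1/4$, then $k\ge c\,2^{n/2}/n$.*

### 4.3. Many observables

The measurement in Theorem 4.1 is tailored to $O$. Nevertheless, a list of observables costs only a logarithmic factor.

**Theorem 4.4.** *Let $O_1,\dots,O_M$ be given Hermitian operators, and let $0<\epsilon,\delta\le1/2$. A one-pass device with one qubit of memory uses $O(\epsilon^{-2}\ln(M/\delta))$ independent copies of $\rho$ and, with probability at least $1-\delta$, estimates every $\operatorname{tr}\rho O_j$ within $\epsilon\|O_j\|_2$.*

This is the sample bound of global Clifford shadows [12], except that the list must be known in advance. In particular, $M$ arbitrary pure-state fidelities can be estimated together from $O(\epsilon^{-2}\ln(M/\delta))$ copies.

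## 5. Construction of the measurement

### 5.1. Flat bases

The following is a one-state version of the construction in [11].

**Lemma 5.1.** *Every state $\tau$ on $\mathcal H$ is flattened by some tree basis.*

*Proof.* Suppose that the bases of the first $t-1$ qudits have been chosen so that all prefixes are equally likely under $\tau$. For each prefix, diagonalize the conditional reduced state of qudit $t$ and take the Fourier transform of its eigenbasis. In this basis every outcome has conditional probability $1/d_t$. ∎

### 5.2. Coherent sampling of amplitudes

Fix a tree basis. In the rest of the paper, $\mathbf x=(x^1,\dots,x^k)$ is uniformly distributed on $\mathcal X^k$, and
$$S_{\mathbf x}=\sqrt{D/k}\,\sum_{j=1}^k|j\rangle\langle b_{x^j}|.$$
For a family $A=(A_{\mathbf x})$ of $k\times k$ matrices, define
$$\mathcal E[A]=\mathbb E_{\mathbf x}\,S_{\mathbf x}^\dagger A_{\mathbf x}S_{\mathbf x}.$$
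Note that $\mathcal E[I]=I$.

**Lemma 5.2.** *(a) There is a one-pass device with memory dimension $k$ which, on input $\rho$, records $\mathbf x$ and leaves the memory in the subnormalized state $D^{-k}S_{\mathbf x}\rho S_{\mathbf x}^\dagger$. If the device then measures the observable $A_{\mathbf x}$, the result has mean $\operatorname{tr}\rho\,\mathcal E[A]$ and second moment $\operatorname{tr}\rho\,\mathcal E[A^2]$.*

*(b) Suppose that $\mathbb E[A_{ij}\mid x^i,x^j]=\alpha\,O(x^i,x^j)$ for $i\ne j$, and that $\mathbb E[A_{ii}\mid x^i]=\beta\,O(x^i,x^i)$. Then*
$$\mathcal E[A]=\frac{\alpha(k-1)}D\,O+\beta\operatorname{diag}(O).$$

*Proof.* (a) Draw independent uniform shifts $g^1,\dots,g^k\in\mathcal X$, and prepare the memory in $k^{-1/2}\sum_j|j\rangle$. The device produces outcomes $y_1,\dots,y_n$, and we set $x^j=y+g^j$.

When qudit $t$ arrives, the first $t-1$ entries of every $x^j$ are known. The device applies the controlled unitary
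$$\sum_j|j\rangle\langle j|\otimes W_{t,j},\qquad W_{t,j}=\sum_{a}|a\rangle\langle b_t(x^j_1,\dots,x^j_{t-1},a+g^j_t)|.$$
It then measures the qudit in the computational basis and obtains $y_t$. Step $t$ thus has the Kraus operator
$$\sum_j|j\rangle\langle j|\otimes\langle b_t(x_1^j,\dots,x_t^j)|.\tag{1}$$
The product of all steps, applied to the initial memory state, is $k^{-1/2}\sum_j|j\rangle\langle b_{x^j}|=D^{-1/2}S_{\mathbf x}$. For each of the $D$ values of $y$, exactly one choice of shifts gives a prescribed $\mathbf x$, and that choice has probability $D^{-k}$. Summing over $y$ proves (a).

(b) We have $\mathcal E[A]=(D/k)\sum_{i,j}\mathbb E\big[A_{ij}\,|b_{x^i}\rangle\langle b_{x^j}|\big]$. Each of the $k(k-1)$ expectations with $i\ne j$ equals $\alpha O/D^2$, because $x^i$ and $x^j$ are independent and uniform. Each of the $k$ expectations with $i=j$ equals $\beta\operatorname{diag}(O)/D$. ∎

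### 5.3. Case of qubits with $k=2$

**Lemma 5.3.** *Let $d_t=k=2$. Up to a known phase gate on the memory, step (1) is realized by a controlled-$V$ gate followed by a measurement of the qubit. Here $V=\hat m\cdot\boldsymbol\sigma$ for a suitable unit vector $\hat m$.*

*Proof.* Let $|\beta_j(a)\rangle=W_{t,j}^\dagger|a\rangle$. Choose $\hat m$ so that the rotation by $\pi$ about $\hat m$ maps the Bloch vector of $\beta_1(0)$ to that of $\beta_2(0)$. Then $V|\beta_1(a)\rangle$ equals $|\beta_2(a)\rangle$ up to a known phase, for both values of $a$. Apply $V$ when the memory is in $|2\rangle$, and measure in the basis $\beta_1$. ∎

A controlled-$V$ gate is a controlled-$Z$ gate conjugated by a single-qubit unitary. The phase gates commute with all later steps, so they can be absorbed into the final measurement.

The classical work for Theorem 3.1 consists of $kn$ conditional one-qudit marginals and $k$ product-state amplitudes of the target. For a matrix product state, it takes time polynomial in $n$, $k$, and the bond and local dimensions. In general it may take exponential time.

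## 6. Proofs of the theorems

### 6.1. Proofs of Theorem 3.1 and Corollary 3.5

*Proof of Theorem 3.1.* Choose a tree basis that flattens $\psi$. Then $S_{\mathbf x}|\psi\rangle$ is a unit vector for every $\mathbf x$. Run the device of Lemma 5.2, and pass if the memory is found in this vector.

The corresponding projector $A_{\mathbf x}$ has entries $A_{ij}=(D/k)\,\psi(x^i,x^j)$. Lemma 5.2(b) with $\alpha=\beta=D/k$ gives
$$\Omega=\frac{k-1}k\,\psi+\frac Dk\operatorname{diag}(\psi)=\psi+\frac1k(I-\psi).$$
Larger values of $\lambda$ are obtained by turning each failure into a pass with a fixed probability. The statement on qubits follows from Lemma 5.3. ∎

The value $1/k$ is also the error of the generalized swap test with $k-1$ physical copies of the target [15]. Here no copy of the target is prepared.

*Proof of Corollary 3.5.* Apply Theorem 3.1 to $\Phi_U$, taking the reference qudits first. Their conditional marginals are maximally mixed, so we may use the computational basis for them.

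These steps commute with $\mathcal N$. Performed before $\mathcal N$, they leave the memory and the channel input in the state $(|1\rangle|x^1\rangle+|2\rangle|x^2\rangle)/\sqrt2$, where $x^1$ and $x^2$ are independent, uniform and known. The device can prepare this state directly, one qudit at a time, by controlled shifts. ∎

### 6.2. Proof of Theorem 3.4

Attaching a graph state to an unknown state and checking it by stabilizer measurements is an idea of Morimae, Nagaj and Schuch [16]. The test of Theorem 3.1 allows the attachment to be very small.

**Step 1: The encoding.** Site $t$ has four qubits $u_t,a_t,a_t',c_t$. The qubits $u_t$ carry $|\psi\rangle$, and the qubits $a_t,a_t'$ start in $|+\rangle$. The qubits $c_t$ start in $(|0^n\rangle+|1^n\rangle)/\sqrt2$. Let $\Gamma$ be the product of the controlled-$Z$ gates on the pairs $u_ta_t$, $a_ta_t'$ and $a_t'c_t$. Applying $\Gamma$ defines $|\Psi\rangle$.

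Given any state $\rho$, measure each $a_t$ in the $Z$ basis, apply $Z$ to $u_t$ when the outcome is 1, and discard the other qubits. On average this leaves the $u$-marginal of $\Gamma\rho\Gamma$. Its fidelity with $\psi$ is at least $\langle\Psi|\rho|\Psi\rangle$, which proves (b).

**Step 2: Two stabilizer tests.** Let $Q_1$ project onto the common $+1$ eigenspace of all $Z_{u_t}X_{a_t}Z_{a_t'}$ and all $Z_{c_t}Z_{c_{t+1}}$. Let $Q_2$ do the same for all $Z_{a_t}X_{a_t'}Z_{c_t}$. These operators commute, and each of $Q_1,Q_2$ is measured by single-qubit $X$ and $Z$ measurements.

The range of $Q=Q_1Q_2$ consists of the vectors $\Gamma(|\chi\rangle\otimes|+\rangle^{\otimes2n})$ with $|\chi\rangle\in\mathcal C\otimes\mathcal H$, where $\mathcal C=\operatorname{span}\{|0^n\rangle,|1^n\rangle\}$. We regard $\mathcal C$ as the memory qubit and write $X_{\mathcal C}=|0^n\rangle\langle1^n|+|1^n\rangle\langle0^n|$.

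**Step 3: Simulation of the device on the range of $Q$.** We use one-bit teleportation [17]. Suppose a qubit is joined by a controlled-$Z$ gate to a fresh $|+\rangle$ and is measured in the basis $\mathrm e^{-i\theta Z/2}|\pm\rangle$. Its state then moves to the new qubit and undergoes $X^mH\mathrm e^{i\theta Z/2}$, where $m$ is the uniformly random outcome and $H$ is the Hadamard gate.

Measure $u_t$ and then $a_t$ in this way, adapting the sign of the second angle to the first outcome. The data qubit moves to $a_t'$ and undergoes $PR$, where $R=\mathrm e^{i\theta'X/2}\mathrm e^{i\theta Z/2}$ and $P$ is a known Pauli operator.

The gate on $a_t'c_t$ commutes with these operations, so we may regard it as acting next. The total effect is a controlled-$(\pm V)$ gate with $V=R^\dagger ZR$ and a known sign, followed by $PR$. The angles can be chosen to give any $V=\hat m\cdot\boldsymbol\sigma$. Measuring $a_t'$ in the basis $PR\beta_1$ therefore performs the step of Lemma 5.3.

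The final observable of the device is $2A_{\mathbf x}-I$, with $A_{\mathbf x}$ as in Section 6.1. After the known phases are absorbed, it has the form $\mathrm e^{i\xi}|0^n\rangle\langle1^n|+\text{h.c.}$ It is measured by measuring $X$ on $c_1,\dots,c_{n-1}$, measuring an equatorial observable on $c_n$, and multiplying the results.

This defines a test $(I+T)/2$ on all $4n$ qubits, with $\|T\|\le1$. By (1), its compression to the range of $Q$ is given by
$$QTQ\;\cong\;D^2\,\mathbb E_{\mathbf x}\Big[\psi(x^1,x^2)\,|0^n\rangle\langle1^n|\otimes|b_{x^1}\rangle\langle b_{x^2}|\Big]+\text{h.c.}=X_{\mathcal C}\otimes\psi.$$

**Step 4: The gap.** Precede this test by a uniformly random element of the group generated by the stabilizers of Step 2. Such an element is a product of Pauli operators, so it can be absorbed into the measurement bases. The operator $T$ is replaced by an average $\bar T$ that commutes with $Q_1$ and $Q_2$ and satisfies $Q\bar TQ=QTQ$.

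Run the three tests with probabilities $1/4$, $1/4$ and $1/2$, so that
$$\Omega=\tfrac14(Q_1+Q_2+I+\bar T).$$
On the range of $Q$, this operator is $\frac34+\frac14X_{\mathcal C}\otimes\psi$. It has eigenvalue 1 on $|\Psi\rangle$, and its other eigenvalues there are at most $3/4$. On the orthogonal complement, $Q_1+Q_2\le I$, and hence $\Omega\le3/4$. This proves (a). ∎

### 6.3. Proof of Theorem 4.1

Fix any tree basis, and put
$$A_{ij}=\frac D{k-1}\,O(x^i,x^j)\quad(i\ne j),\qquad A_{ii}=0.\tag{2}$$
Lemma 5.2(b) gives $\mathcal E[A]=O$.

Next, $(A^2)_{ij}=\sum_{h\notin\{i,j\}}A_{ih}A_{hj}$. Averaging over $x^h$ turns each summand into $D(k-1)^{-2}O^2(x^i,x^j)$. There are $k-2$ summands if $i\ne j$, and $k-1$ if $i=j$. Lemma 5.2(b), applied to $A^2$ and $O^2$, now gives
$$\mathcal E[A^2]=\frac{k-2}{k-1}\,O^2+\frac D{k-1}\operatorname{diag}(O^2).\tag{3}$$
For $O\ne0$, choose the basis to flatten $O^2/\operatorname{tr}O^2$. The last term becomes $(\operatorname{tr}O^2)I/(k-1)$, and Lemma 5.2(a) completes the proof. ∎

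### 6.4. Proof of Theorem 4.2

The argument is a coherent version of leverage-score sampling for least squares [18].

**Step 1: The test.** Write $\Pi=UU^\dagger$ with an isometry $U:\mathbb C^r\to\mathcal H$, and choose a basis that flattens $\Pi/r$. The rows $u(x)=\langle b_x|U$ then satisfy $\|u(x)\|^2=r/D$. Let $G=S_{\mathbf x}U$, and let $P_G$ be the projector onto the range of $G$. The test passes if the memory is found in this range, so $\Omega=\mathcal E[P_G]$.

Since $P_GS_{\mathbf x}U=S_{\mathbf x}U$ and $\mathcal E[I]=I$, we have $\Omega\Pi=\Pi$. It remains to bound $\mathbb E\|P_GS_{\mathbf x}\phi\|^2$ for a unit vector $\phi$ with $U^\dagger\phi=0$.

**Step 2: The case $G^\dagger G\ge I/2$.** Here $P_G\le2GG^\dagger$. The vector
$$G^\dagger S_{\mathbf x}\phi=\frac Dk\sum_ju(x^j)^\dagger\langle b_{x^j}|\phi\rangle$$
is a sum of $k$ independent terms, each with mean zero and mean squared norm $r/k^2$. This case therefore contributes at most $2r/k$.

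**Step 3: The remaining case.** We have $G^\dagger G=\sum_jB_j$, where the matrices $B_j=(D/k)u(x^j)^\dagger u(x^j)$ are independent and positive semidefinite, with norm $r/k$ and mean $I/k$.

The matrix Chernoff bound [19] concerns sums of independent positive semidefinite $r\times r$ matrices of norm at most $L$. If the sum has mean $\mu I$, then for $0\le t\le1$ its least eigenvalue is at most $t\mu$ with probability at most $r\,\mathrm e^{-(1-t)^2\mu/(2L)}$.

Let $\mathcal B_j$ be the event that $\sum_{i\ne j}B_i$ has an eigenvalue below $1/2$. Taking $\mu=(k-1)/k\ge3/4$ and $t=2/3$ gives $\Pr(\mathcal B_j)\le r\,\mathrm e^{-(k-1)/(18r)}$. In the present case every $\mathcal B_j$ occurs, and $\mathcal B_j$ is independent of $x^j$. Since $\|P_GS_{\mathbf x}\phi\|\le\|S_{\mathbf x}\phi\|$, the contribution is at most
$$\frac Dk\sum_j\mathbb E\big[1_{\mathcal B_j}|\langle b_{x^j}|\phi\rangle|^2\big]\le r\,\mathrm e^{-(k-1)/(18r)}.$$
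Adding the two contributions proves the theorem. ∎

### 6.5. Proof of Theorem 4.4

We may assume that $\operatorname{tr}O_j^2=1$ for all $j$. One basis cannot in general flatten all the $O_j^2$. By (3), however, it suffices that their diagonals are small on outcomes that are likely under $\rho$. We find such bases by a multiplicative update of the type used in [20]. Put
$$\Lambda=64/\epsilon^2,\qquad m=\lceil\Lambda\ln(2M^2/\delta)\rceil.$$

**Step 1: Choice of the bases.** Start with weights $w_j^1=1$. In round $t=1,\dots,m$, choose a tree basis $b^t$ that flattens $\sum_jw_j^tO_j^2/\sum_jw_j^t$. In this basis define
$$g_j^t(x)=D\,O_j^2(x,x),\qquad h_j^t(x)=\min\{g_j^t(x)/\Lambda,\,1\}.$$
Measure one copy of $\rho$ in $b^t$, obtain $\xi_t$, and set $w_j^{t+1}=w_j^t(1+h_j^t(\xi_t))$.

Flatness means that $\sum_jw_j^tg_j^t(x)=\sum_jw_j^t$ for every $x$. The total weight thus grows by a factor of at most $1+1/\Lambda$ per round, and
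$$\prod_t(1+h_j^t(\xi_t))\le M\mathrm e^{m/\Lambda}\qquad\text{for every }j.$$

Let $\bar h_j^t$ be the mean of $h_j^t(\xi_t)$ given the earlier rounds. Since $1/(1+h)\le1-h/2$ on $[0,1]$, the product $\prod_t\mathrm e^{\bar h_j^t/2}/(1+h_j^t(\xi_t))$ has expectation at most 1. With probability at least $1-\delta/2$, all $M$ of these products are at most $2M/\delta$. On this event,
$$\frac1m\sum_t\bar h_j^t\le\frac2m\Big(\frac m\Lambda+\ln\frac{2M^2}\delta\Big)\le\frac4\Lambda\qquad\text{for every }j.\tag{4}$$
We condition on the bases and assume (4).

**Step 2: The estimators.** For each further copy, choose $t$ uniformly and run the device with $k=2$ in the basis $b^t$. Measure the memory in a random one of the $X$ and $Y$ bases. This measurement has elements $\frac12|e_\omega\rangle\langle e_\omega|$, where
$$|e_\omega\rangle=(|1\rangle+\omega|2\rangle)/\sqrt2,\qquad\omega\in\{\pm1,\pm i\}.$$
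It does not depend on $j$.

Let $P_j^t$ project onto the span of the vectors $|b_x^t\rangle$ with $g_j^t(x)\le\Lambda$. Let $A$ be the matrix (2) for the operator $P_j^tO_jP_j^t$, and output $\hat o_j=2\operatorname{Re}(\omega A_{12})$. Summing over the four values of $\omega$ gives
$$\sum_\omega\hat o_j\,\tfrac12|e_\omega\rangle\langle e_\omega|=A,\qquad\sum_\omega\hat o_j^2\,\tfrac12|e_\omega\rangle\langle e_\omega|=2A^2.$$
Given $t$, the mean of $\hat o_j$ is therefore $\operatorname{tr}\rho P_j^tO_jP_j^t$. By (3) and the inequality $(POP)^2\le PO^2P$, its second moment is at most $2\Lambda\bar h_j^t$.

**Step 3: Bias and concentration.** For any projector $P$ and $\|O\|\le1$, the identity $O-POP=(I-P)O+PO(I-P)$ and the Cauchy–Schwarz inequality give
$$|\operatorname{tr}\rho(O-POP)|\le2\sqrt{\operatorname{tr}\rho(I-P)}.$$
Moreover, $\operatorname{tr}\rho(I-P_j^t)\le\bar h_j^t$. Averaging over $t$ and using (4), we find that $\hat o_j$ has bias at most $4/\sqrt\Lambda=\epsilon/2$ and second moment at most 8.

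The median of means of $O(\epsilon^{-2}\ln(M/\delta))$ independent runs is within $\epsilon/2$ of $\mathbb E\,\hat o_j$, except with probability $\delta/(2M)$. A union bound over $j$ completes the proof. ∎

## 7. Conclusion

We have shown that every pure state has a homogeneous test that uses one qubit of memory, and that some states have none without it. Robust verification in the adversarial scenario thereby has the optimal sample complexity for all targets. The same holds, with a constant loss in tolerance, for a client with single-qubit measurements whose server sends four times as many qubits. The underlying operation, coherent sampling of amplitudes in a flat basis, also handles gates, subspaces and lists of observables.

Our bounds leave a gap between $1/k$ and $1/(nk)^2$ in the variance of Section 4. We also do not know how far the number of adaptive rounds can be reduced.

## Appendix A. Proof of Proposition 2.1

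**Step 1: A general bound.** Suppose that $\Omega$ commutes with $\Pi$, and that the eigenvalues of $I-\Omega$ on the range of $I-\Pi$ lie in $[q,1/2]$. Let $\theta,\theta'>0$ satisfy $(1-q)\mathrm e^\theta+q\,\mathrm e^{-\theta'}\le1$. We claim that
$$\bar\epsilon(l,N,\delta)\le\frac{2\,(\theta'l+\ln(\mathrm e/\delta))}{\theta N}.\tag{5}$$

We may assume that the joint state is permutation invariant and that the last system is kept. Measuring every system in a common eigenbasis of $\Omega$ and $\Pi$ changes none of the relevant probabilities. It gives exchangeable labels, and the test outcomes are independent given the labels. Call a system bad if its label lies outside $\Pi$.

Imagine testing the last system as well. Let $G$ and $J$ count the bad systems that pass and fail, respectively. Let $\mathcal A$ be the event that at most $l$ of all $N+1$ tests fail. A bad system passes with probability at least $1/2$, so by symmetry
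$$\Pr(\text{accept, last is bad})\le2\Pr(\mathcal A,\ \text{last is bad and passes})=\frac{2\,\mathbb E[G1_{\mathcal A}]}{N+1}.$$

The choice of $\theta,\theta'$ gives $\mathbb E\,\mathrm e^{\theta G-\theta'J}\le1$. Let $a=\Pr(\mathcal A)$. Since $J\le l$ on $\mathcal A$, Jensen's inequality yields
$$\theta\,\mathbb E[G1_{\mathcal A}]\le a\,\theta'l+a\ln(1/a).$$
Let $p\ge\delta$ be the acceptance probability. Then $a\le p$, and
$$a\ln(1/a)\le a\ln(1/p)+p-a\le p\ln(\mathrm e/p).$$
Dividing by $p$ proves (5).

**Step 2: Item (a).** Take $q=1/2$, $\mathrm e^\theta=1+u$ and $\mathrm e^{-\theta'}=1-u$, where $u=\Delta/(4\epsilon)\le1/4$. We have $(1-u)\theta'\le u-u^2/2\le\theta$, and hence $\theta\ge7u/8$. Thus (5) gives
$$\bar\epsilon\le\frac{s+\Delta/4}{1-u}+\frac{16\ln(\mathrm e/\delta)}{7uN}\le s+\frac{7\Delta}{12}+\frac\Delta7<\epsilon.$$
An honest system fails with probability at most $s/2$. By Bernstein's inequality, an honest source is rejected with probability at most $\exp(-\Delta^2N/(64\epsilon))\le\delta$.

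**Step 3: Item (b).** After the randomization, we may take $q=1/8$, $\theta=1/12$ and $\theta'=1$. Then (5) gives $\bar\epsilon\le24\,\epsilon\,(1/50+1/300)<\epsilon$. An honest system fails with probability at most $\epsilon/100$. By the Chernoff bound, an honest source is rejected with probability at most $\mathrm e^{-\epsilon N/300}\le\delta$. ∎

## Appendix B. Proofs of Propositions 3.2 and 4.3

Both proofs use union bounds over states with few parameters, in the manner of [21]. The concentration inequalities can be found in [22].

*Proof of Proposition 3.2.* Let $g$ be a standard complex Gaussian vector in dimension $D=2^n$, and let $|\psi\rangle=g/\|g\|$. Put
$$R=\sum_{P\ne I}3^{|P|}\langle g|P|g\rangle\,P,$$
where $P$ runs over the Pauli operators and $|P|$ is the weight of $P$.

**Step 1: $R$ is small on product states.** For a product state $z$ with Bloch vectors $r_1,\dots,r_n$, we have
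$$\langle z|R|z\rangle=\langle g|K_r|g\rangle,\qquad K_r=\bigotimes_t(I+3\,r_t\cdot\boldsymbol\sigma)-I.$$
This expression is affine in each $r_t$. Fix a polytope that contains the unit ball and whose vertices have norm at most $1.1$. It suffices to bound the expression on the at most $C^n$ tuples of vertices.

For such a tuple, $K_r$ is traceless and $\|K_r\|_2^2\le2^n(1+9\cdot1.21)^n\le24^n$. The variable $\langle g|K_r|g\rangle$ is a weighted sum of independent centered exponential variables. By Bernstein's inequality, its modulus exceeds $Cu\|K_r\|_2$ with probability at most $2\mathrm e^{-u}$, for $u\ge1$. Hence, with probability $1-o(1)$,
$$|\langle z|R|z\rangle|\le\kappa:=Cn\,24^{n/2}\qquad\text{for all product states }z.$$

**Step 2: $R$ is large on $\psi$.** For $P\ne I$, the variable $\langle g|P|g\rangle^2$ has mean $D$ and $L^2$ norm at most $3D$. So $\langle g|R|g\rangle=\sum_{P\ne I}3^{|P|}\langle g|P|g\rangle^2$ has mean $(10^n-1)D$, and its $L^2$ norm is at most three times its mean. By the Paley–Zygmund inequality, it is at least half its mean with probability at least $1/36$. Also $\|g\|^2\le2D$ with probability $1-o(1)$.

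For large $n$, some $g$ therefore satisfies the bound of Step 1 together with $\langle\psi|R|\psi\rangle\ge(10^n-1)/4$.

**Step 3: A witness.** The operator $W=\kappa I+R$ is nonnegative on product states. Since $2\sqrt{24}<10$, for large $n$ we have
$$\operatorname{tr}W(I-\psi)=(2^n-1)\kappa-\langle\psi|R|\psi\rangle<0.$$
Thus $I-\psi$ is not a nonnegative combination of product states. The failure operator of a local protocol is always such a combination, whereas that of a homogeneous test is $(1-\lambda)(I-\psi)$. ∎

*Proof of Proposition 4.3.* Refine all instruments of the device into single Kraus operators and the final measurement into rank-one elements. Each outcome $\omega$ then has an element $p_\omega|v_\omega\rangle\langle v_\omega|$ with $v_\omega$ a unit vector, and $\sum_\omega p_\omega=D$.

In the order in which the qubits were read, $v_\omega$ has Schmidt rank at most $k$ across every cut. Successive Schmidt decompositions express it as a product of $n$ contractions of size at most $2k\times k$. Approximate each contraction within $1/(nD)$ in operator norm, and allow all $n!$ orders. This gives a set of at most $\exp(Cn^2k^2)$ vectors of norm at most 1 that approximates every possible $v_\omega$ within $1/D$.

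Let $O$ be a Haar-random conjugate of $Z\otimes I$. For each fixed vector $v$ in this set, concentration on the sphere gives $\Pr(|\langle v|O|v\rangle|>t)\le2\mathrm e^{-cDt^2}$. Hence some $O$ satisfies
$$|\langle v_\omega|O|v_\omega\rangle|\le Cnk/\sqrt D$$
for all outcomes of all devices.

For (a), unbiasedness means $O=\sum_\omega\hat o_\omega p_\omega|v_\omega\rangle\langle v_\omega|$. Taking the trace against $O$ gives
$$D\le Cnk\sqrt D\;\mathbb E|\hat o|,$$
where the expectation is on the maximally mixed state. So $\mathbb E\,\hat o^2\ge D/(Cnk)^2$.

For (b), gap $1/4$ implies $\operatorname{tr}\Omega O\ge D/2-3D/8=D/8$. The bound above gives $\operatorname{tr}\Omega O\le Cnk\sqrt D$, and the claim follows. ∎

## References

[1] Z. Li, H. Zhu and M. Hayashi. Significance improvement by randomized test in random sampling without replacement. arXiv:2211.02399.

[2] H. Zhu and M. Hayashi. General framework for verifying pure quantum states in the adversarial scenario. *Phys. Rev. A* 100, 062335 (2019).

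[3] Z. Li, H. Zhu and M. Hayashi. Robust and efficient verification of graph states in blind measurement-based quantum computation. *npj Quantum Inf.* 9, 115 (2023).

[4] S. Pallister, N. Linden and A. Montanaro. Optimal verification of entangled states with local measurements. *Phys. Rev. Lett.* 120, 170502 (2018).

[5] S. T. Flammia and Y.-K. Liu. Direct fidelity estimation from few Pauli measurements. *Phys. Rev. Lett.* 106, 230501 (2011).

[6] J. Acharya, A. Dharmavarapu, Y. Liu and N. Yu. Sublinear copies suffice for fidelity estimation with Pauli measurements. arXiv:2609.35547.

[7] H.-Y. Huang, J. Preskill and M. Soleimanifar. Certifying almost all quantum states with few single-qubit measurements. *Nat. Phys.* (2025).

[8] A. Coladangelo, J. Li, J. Slote and E. Wu. The power of two bases: robust and copy-optimal certification of nearly all quantum states with few-qubit measurements. arXiv:2602.11616.

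[9] A. Coladangelo, J. Li and J. Slote. Robust quantum state certification and uncertainty principles for total influence. arXiv:2607.27184.

[10] Y. Li and H. Zhu. Universal and efficient quantum state verification via Schmidt decomposition and mutually unbiased bases. arXiv:2506.19809.

[11] M. Gupta, W. He and R. O'Donnell. Few single-qubit measurements suffice to certify any quantum state. arXiv:2506.11355.

[12] H.-Y. Huang, R. Kueng and J. Preskill. Predicting many properties of a quantum system from very few measurements. *Nat. Phys.* 16, 1050 (2020).

[13] T. Schuster, J. Haferkamp and H.-Y. Huang. Random unitaries in extremely low depth. arXiv:2407.07754.

[14] G. Park et al. Sample- and hardware-efficient fidelity estimation by stripping phase-dominated magic. Preprint (2026). Cited from memory.

[15] U. Chabaud, E. Diamanti, D. Markham, E. Kashefi and A. Joux. Optimal quantum-programmable projective measurement with linear optics. *Phys. Rev. A* 98, 062318 (2018).

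[16] T. Morimae, D. Nagaj and N. Schuch. Quantum proofs can be verified using only single-qubit measurements. *Phys. Rev. A* 93, 022326 (2016).

[17] R. Raussendorf and H. J. Briegel. A one-way quantum computer. *Phys. Rev. Lett.* 86, 5188 (2001).

[18] P. Drineas, M. W. Mahoney and S. Muthukrishnan. Sampling algorithms for $\ell_2$ regression and applications. *Proc. SODA* (2006).

[19] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 389 (2012).

[20] N. Cesa-Bianchi, Y. Mansour and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Mach. Learn.* 66, 321 (2007).

[21] D. Gross, S. T. Flammia and J. Eisert. Most quantum states are too entangled to be useful as computational resources. *Phys. Rev. Lett.* 102, 190501 (2009).

[22] R. Vershynin. *High-Dimensional Probability*. Cambridge University Press (2018).
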